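\documentclass[11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\title{Primitive Relay Channels near the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onecolumn
\maketitle

\begin{abstract}
The paper determines, to within an absolute constant factor, how far the capacity of the Gaussian primitive relay channel lies below the sum of the direct-link capacity and the relay-link rate. The result holds for all values of the two signal-to-noise ratios (SNRs) and of the link rate. Let $\eps$ be the link rate in excess of what decode-forward can use, and let $\delta$ be the relative difference of the SNRs. For SNRs above one and small $\eps$, the gap is of order $\eps(\eps+\delta)$ if the relay is the stronger receiver and of order $\eps(\eps+\sqrt\delta)$ if it is the weaker one. Achievability uses a short code that the relay decodes only part of the time. The square root requires a new converse, which enlarges the gap given by the strengthened cut-set bound of El Gamal, Gohari, and Nair by an unbounded factor. The gap is also shown to be quadratic for nondegenerate symmetric discrete memoryless channels. For these channels and the symmetric Gaussian channel, no finite-letter extension of the Cover--El Gamal lower bound equals the capacity.
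\end{abstract}

\begin{IEEEkeywords}
Network information theory, relay channel, cut-set bound, compress-forward, random codes, channel dispersion, transportation inequalities.
\end{IEEEkeywords}

\section{Introduction}
In a primitive relay channel, a relay overhears a transmission and helps the destination over a noiseless link of limited rate~\cite{Cover87,Kim07}. By the cut-set bound~\cite{CEG79}, each bit sent on this link adds at most one bit to the capacity. Decode-forward meets this limit as long as the relay can decode the whole message. Beyond that point the capacity is not known in general. The standard approach is then to quantize the relay's observation, alone or in combination with partial decoding~\cite{CEG79,MHU19}, and a fixed fraction of the additional link rate is spent on describing the relay's noise. A series of converses~\cite{Zhang88,WOX17,WO18,WBO19,LO20}, improved upon by El Gamal, Gohari, and Nair~\cite{EGN22}, shows that some loss is unavoidable. The upper and lower bounds do not agree even on its order, however. When the two receivers are equally strong, the converses give a loss that is quadratic in the link rate, while the standard schemes have a linear loss. A recently proposed capacity formula~\cite{Ponniah26} was refuted in~\cite{Shiu26}.

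In this paper, we ask how large the loss really is. Our first result gives the answer for every Gaussian primitive relay channel, up to a factor that depends on none of its parameters. When the relay is at least as strong as the destination, converses of the known type have the right order, and we give a scheme that matches them. When the relay is weaker, both sides have to be improved. The loss then grows like the square root of the relative difference of the SNRs.

The approach comes from the study of interference networks by Baccelli, El Gamal, and Tse~\cite{BET11}. They showed that a random Gaussian codeword received in noise either can be decoded or looks like Gaussian noise, and their proof splits the noise into two parts so as to place the code on the boundary between the two cases. For achievability, we place a short random code on this boundary. Which case occurs is then a random event, and it can differ at the two receivers. For the converse, we split the relay's noise. If the destination's output looks Gaussian, then so does the output at every noise level between the destination's and the relay's, and this limits what the relay can convey.

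We then extend the quadratic law to symmetric discrete memoryless channels. Finally, we compare it with the general lower bound of Cover and El Gamal~\cite[Theorem 7]{CEG79}. We show that for every $k$, the $k$-letter extension of this bound, with arbitrary auxiliary random variables, is strictly below capacity at small link rates. This holds already for the symmetric Gaussian, binary symmetric, and binary erasure relay channels.

\section{Gap to the Cut-Set Bound for Gaussian Channels}\label{sec:gauss}
Consider a relay channel in which the destination and the relay receive
\[
Y=\sqrt P\,X+N_1\quad\text{and}\quad Z=\sqrt Q\,X+N_2,
\]
respectively, where $P,Q>0$ and $N_1,N_2$ are independent standard Gaussian noises. An $(n,e^{nR})$ code consists of codewords $x^n(m)$, $m\in[1:e^{nR}]$, with $\|x^n(m)\|^2\le n$, a relay function $J=f(Z^n)\in[1:e^{nR_0}]$, and a decoder that estimates $m$ from $(Y^n,J)$. The \emph{capacity} $R^*$ is the supremum of the rates $R$ at which the average probability of error can be made to vanish. By time sharing, $R^*$ is concave in the link rate $R_0$. Logarithms are natural, $C(x)=\frac12\log(1+x)$, and boldface letters denote blocks of symbols.

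Let $M=\max\{P,Q\}$, and define the \emph{excess link rate} and the \emph{gap} as
\[
\eps=C(P)+R_0-C(M),\qquad \Delta(\eps)=C(P)+R_0-R^*.
\]

\noindent\emph{Remarks:}
\begin{enumerate}
\item The cut-set bound is $\min\{C(P)+R_0,\,C(P+Q)\}$. Thus $\Delta$ is the gap to this bound whenever $R_0\le C(P+Q)-C(P)$. For larger $R_0$, it is the gap to the first of the two cuts only.
\item If $\eps\le0$, decode-forward or direct transmission gives $\Delta=0$. Hence $\Delta$ is convex, $\Delta(0)=0$, and $0\le\Delta(\eps)\le\eps$ for $\eps\ge0$. In particular,
\begin{equation}\label{eq:convex}
\Delta(\eps)/\eps\le\Delta(\eps_1)/\eps_1\quad\text{for }0<\eps\le\eps_1 .
\end{equation}
\end{enumerate}

Now, define
\[
v=\min\{1,M\},\qquad \delta=\frac{|P-Q|}{M},\qquad
\kappa=\begin{cases}\delta&\text{if }Q\ge P,\\ \sqrt\delta&\text{if }Q<P.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{thm:gauss}
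There is an absolute constant $c$ such that for all $P,Q,\eps>0$,
\[
\frac19\,\eps\min\Big\{1,\frac\eps v+\kappa\Big\}\ \le\ \Delta(\eps)\ \le\ c\,\eps\min\Big\{1,\frac\eps v+\kappa\Big\}.
\]
\end{theorem}

To compare this with the known bounds, suppose that $Q\le P$, so that $\eps=R_0$. Compress-forward with a Gaussian input and a Gaussian quantizer falls short of $C(P)+R_0$ by
\[
C\Big(\frac{(1+P)(e^{2R_0}-1)}{1+P+Q}\Big)\ge\frac{R_0}2 .
\]
According to the theorem, the true loss is smaller by a factor of order $R_0/v+\sqrt\delta$. In the other direction, the upper bound in~\cite[Proposition 1]{EGN22} can be written as the maximum of
\[
I(X;Y)+I(V;Z)-I(V;Y)-I(V;Z|X)
\]
over $p(x)p(v|x,z)$ such that $I(V;Z)-I(V;Y)\le R_0$. For $Q<P$, take $(X,N_2,V)$ jointly Gaussian with unit variances, where $V$ has correlation $b$ with $N_2$ and correlation $b\sqrt Q(1+P)/(P-Q)$ with $X$. As $b\to0$, we have $I(V;Z)-I(V;Y)\sim b^2/(2\delta)$ and $I(V;Z|X)\sim b^2/2$. That bound therefore certifies a gap of at most $(\delta+o(1))R_0$ as $R_0\to0$, whereas the true gap is of order $\sqrt\delta R_0$.

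We prove the theorem first for equal SNRs and then in general. The proofs of the lemmas are deferred to Subsections~\ref{sec:pf1}--\ref{sec:pf3}.

\subsection{Proof of Theorem~\ref{thm:gauss} for $P=Q$}\label{sec:sym}

\noindent\emph{Proof of achievability.} We treat $k$ channel uses as one letter. Call $(U,\Xv,J)$ a \emph{$k$-letter scheme} if $U\to\Xv\to(\Yv,\Zv)$ is a Markov chain, $\EE\|\Xv\|^2\le k$, and $J$ is a function of $(U,\Zv)$ with finitely many values. The following is a special case of~\cite[Theorem 7]{CEG79}.

\begin{fact}\label{fact:ceg}
For any $k$-letter scheme, $R^*\ge R$ at link rate $R_0$, where
\begin{align*}
kR&=I(U;\Zv)+I(\Xv;\Yv,J|U),\\
kR_0&=\big(I(U;\Zv)-I(U;\Yv)\big)^++H(J|U,\Yv).
\end{align*}
\end{fact}

We recall the coding steps. The source uses a superposition code over many letters, with cloud centers $U$ at a rate just below $I(U;\Zv)$. The relay decodes the cloud center and computes $J$ for each letter. It sends a bin index of the cloud center and a Slepian--Wolf bin index of the $J$ sequence, which account for the two terms of $kR_0$. The destination recovers the cloud center, then the $J$ sequence, and then the satellite codeword. Each step needs only the law of large numbers for information densities, so $U$ and $\Xv$ may be continuous.

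For a given scheme, define
\[
h=H(J|U,\Xv),\qquad g=I(\Xv;J|U,\Yv)=H(J|U,\Yv)-h .
\]
Here $g$ is the useful part of the relay's description and $h$ is the part that describes noise. The next lemma, stated for general SNRs, shows that $g$ can grow like $\sqrt k$ while $h$ stays bounded and the input stays exactly Gaussian.

\begin{lemma}\label{lem:block}
There are absolute constants $\beta\in(0,1]$ and $\sigma_0\ge2$ with the following property. If $\sigma\ge\sigma_0$, $\delta\le1/\sigma$, and $k=\lceil\sigma^2/v\rceil$, then there is a $k$-letter scheme in which $\Xv$ is i.i.d. standard Gaussian, $h\le2$, and $g\ge\beta\sigma$.
\end{lemma}

Note that $\sigma^2\le kv\le\sigma^2+1\le2\sigma^2$. Let $P=Q$ and $\sigma=\beta v/(2\eps)$. If $\sigma<\sigma_0$, then $\eps/v$ exceeds an absolute constant and the bound $\Delta\le\eps$ suffices. Otherwise we apply Fact~\ref{fact:ceg} to the scheme in Lemma~\ref{lem:block}. Since $I(U;\Zv)=I(U;\Yv)$, the rate $C(P)+g/k$ is achievable at the link rate
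\[
\eps_1=\frac{g+h}k\ge\frac{\beta v}{2\sigma}=\eps .
\]
Hence $\Delta(\eps_1)/\eps_1\le h/g\le2/(\beta\sigma)$, and (\ref{eq:convex}) gives $\Delta(\eps)\le4\eps^2/(\beta^2v)$.

\medskip
\noindent\emph{Proof of the converse.} Quadratic lower bounds on the gap are known~\cite{WO18,LO20,EGN22}. We derive one with explicit dependence on the SNRs from the following lemma.

\begin{lemma}\label{lem:strong}
If $Q>P$, then $\Delta(\eps)\ge(1-P/Q)\,\eps$.
\end{lemma}

Define $S>M$ by $C(S)=C(M)+\eps/2$, and raise the relay's SNR to $S$. This cannot reduce the capacity, since the relay may add noise to its observation. The new excess link rate is $\eps/2$, so Lemma~\ref{lem:strong} gives $\Delta(\eps)\ge(1-M/S)\eps/2$. Moreover,
\[
\frac SM-1=\frac{1+M}M(e^\eps-1)\ge\frac\eps v .
\]
Since $x/(1+x)\ge\frac12\min\{1,x\}$ for $x\ge0$, we obtain
\begin{equation}\label{eq:quad}
\Delta(\eps)\ge\frac\eps4\min\Big\{1,\frac\eps v\Big\}.
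\end{equation}
This proves the theorem for $P=Q$. The derivation of (\ref{eq:quad}) is valid for all $P$ and $Q$.

\subsection{Proof of Theorem~\ref{thm:gauss} for arbitrary $P$ and $Q$}

\noindent\emph{Proof of achievability.} Let $\eta=\eps/v+\kappa$ and $\sigma=\beta/(4\eta)$. If $\sigma<\sigma_0$, then $\Delta(\eps)\le\eps\le(4\sigma_0/\beta)\,\eps\min\{1,\eta\}$. Suppose then that $\sigma\ge\sigma_0$. We have $\delta\le\eta\le1/\sigma\le1/2$, so Lemma~\ref{lem:block} applies. Let $\Lambda=k|C(P)-C(Q)|$. Since $\min\{P,Q\}\ge M/2$,
\begin{equation}\label{eq:Lambda}
\Lambda\le\frac{kM\delta}{2+M}\le kv\delta\le2\sigma^2\delta\le\frac{\beta\sigma}2 .
\end{equation}
The weaker channel is a degraded version of the stronger one. Hence the two differences $I(U;\Zv)-I(U;\Yv)$ and $I(\Xv;\Zv|U)-I(\Xv;\Yv|U)$ are both nonnegative if $Q\ge P$ and both nonpositive if $Q<P$. Their absolute values add up to $\Lambda$.

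Let $(R,R_0)$ be the pair given by Fact~\ref{fact:ceg}, and let $\eps_1$ be the corresponding excess link rate. By the last observation,
\begin{align*}
kR&=I(U;\Zv)+I(\Xv;\Yv|U)+g\ \ge\ kC(M)-\Lambda+g,\\
k\big(C(P)+R_0-R\big)&=\big(I(U;\Yv)-I(U;\Zv)\big)^++h .
\end{align*}
The second line is nonnegative. Adding the two lines and using (\ref{eq:Lambda}) gives $k\eps_1\ge g-\Lambda\ge\beta\sigma/2$, and therefore
\[
\eps_1\ge\frac{\beta v}{4\sigma}=\eta v\ge\eps .
\]
If $Q\ge P$, the second line equals $h\le2$. If $Q<P$, it is at most $\Lambda+2$; in this case $\delta\le\eta^2$, so $\Lambda\le2\sigma^2\eta^2\le1$. Thus $k\Delta(\eps_1)\le3$ in both cases, and (\ref{eq:convex}) yields
\[
\frac{\Delta(\eps)}\eps\le\frac6{\beta\sigma}=\frac{24}{\beta^2}\,\eta .
\]

\medskip
\noindent\emph{Proof of the converse.} For $Q<P$, the scheme above loses up to $\Lambda$ per letter because the destination could decode more cloud centers than the relay can. Balancing this loss against $h$ produces the square root. The following lemma shows that no code can avoid it.

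\begin{lemma}\label{lem:weak}
If $Q<P$, then for every $R_0\ge0$,
\[
R^*\le C(P)+\Big(1-\frac15\sqrt{1-Q/P}\Big)R_0 .
\]
\end{lemma}

Lemmas~\ref{lem:strong} and~\ref{lem:weak} give $5\Delta(\eps)\ge\kappa\eps$ for all $P$ and $Q$, and (\ref{eq:quad}) gives $4\Delta(\eps)\ge\eps\min\{1,\eps/v\}$. Adding these two inequalities finishes the proof of Theorem~\ref{thm:gauss}.

\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:pf1}
The cloud center $U$ will be an entire random codebook, and $J$ will be the output of a threshold decoder~\cite{Shannon57} for it. We describe the construction for a general channel $p(y|x)p(z|x)$, since it is used again in Section~\ref{sec:dmc}.

Fix a joint distribution $p(t,x)$ of a side variable and an input block, a positive integer $L$, and $\sigma>0$. Draw $T$, and then draw $\Xv(1),\dots,\Xv(L)$ independently from $p(x|T)$. Let $W$ be uniform on $[1:L]$ and independent of these, and set
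\[
U=(T,\Xv(1),\dots,\Xv(L)),\qquad \Xv=\Xv(W).
\]
The pair $(T,\Xv)$ has distribution $p(t,x)$ for every $L$. Define the information densities
\[
\imath_Y(w)=\log\frac{p(\Yv|\Xv(w))}{p(\Yv|T)},\qquad \imath_Z(w)=\log\frac{p(\Zv|\Xv(w))}{p(\Zv|T)} .
\]
Let $J=w$ if $w$ is the unique index with $\imath_Z(w)\ge\log L+\sigma$, and let $J=0$ if there is no such index or more than one.

\begin{fact}\label{fact:thr}
Let $\pi=\PP\{\imath_Z(W)\ge\log L+\sigma,\ \imath_Y(W)\le\log L-2\sigma\}$. Then
\[
H(J|U,\Xv)\le\log3+e^{-\sigma}\log L,\qquad H(J|U,\Yv)\ge\sigma(\pi-2e^{-\sigma}).
\]
\end{fact}

\begin{IEEEproof}[Proof of Fact~\ref{fact:thr}]
A codeword that was not sent is independent of $\Zv$ given $T$, so the exponential of its information density has mean at most one. By Markov's inequality and the union bound, the probability that some $w\ne W$ passes the threshold is at most $e^{-\sigma}$. Given $(U,W)$, we can describe $J$ by saying whether it equals $0$, $W$, or another index, and naming the index in the last case. Since $H(J|U,\Xv)=H(J|U,W)$, the first bound follows.

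For the second bound, let $\mathcal L$ be the set of $w\in[1:L]$ with $\PP\{J=w|U,\Yv\}\ge e^{-\sigma}$. It is a function of $(U,\Yv)$ and has at most $e^\sigma$ elements. Consider the reference distribution under which $\Yv$ is drawn from $p(y|T)$, independently of the codebook and of $W$. Under this distribution, $W\in\mathcal L$ with probability at most $e^\sigma/L$. The true distribution of $(U,W,\Yv)$ has density $e^{\imath_Y(W)}$ with respect to it. Hence
\[
\PP\{W\in\mathcal L,\ \imath_Y(W)\le\log L-2\sigma\}\le Le^{-2\sigma}\cdot e^\sigma/L=e^{-\sigma}.
\]
It follows that $J=W\notin\mathcal L$ with probability at least $\pi-2e^{-\sigma}$. On this event, $-\log p(J|U,\Yv)>\sigma$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:block}]
Let $\lambda=v/M\le1$, and let $p(t,x)$ be the distribution of $(T,\sqrt{1-\lambda}\,T+\sqrt\lambda\,T')$, where $T$ and $T'$ are independent standard Gaussian vectors of length $k$. Then $\Xv$ is standard Gaussian. Given $T$, the two channels have SNRs $p=\lambda P$ and $q=\lambda Q$. The larger of these is $v\le1$ and the smaller is $(1-\delta)v\ge v/2$. Take $L=\lceil e^{kC(v)}\rceil$.

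The means of $\imath_Y(W)$ and $\imath_Z(W)$ are $kC(p)$ and $kC(q)$. Since $k|C(p)-C(q)|\le kv\delta/2\le\sigma$ and $0\le\log L-kC(v)\le\log2$, both means lie in $[\log L-2\sigma,\log L]$. The centered pair is a sum of $k$ independent copies of
\[
\left(\frac{(\sqrt p\,G+N_1)^2}{2(1+p)}-\frac{N_1^2}2,\ \ \frac{(\sqrt q\,G+N_2)^2}{2(1+q)}-\frac{N_2^2}2\right),
\]
where $G,N_1,N_2$ are independent standard Gaussians. Factoring the difference of squares shows that the first component is $\sqrt{p/(1+p)}$ times a product of two independent standard Gaussians, and similarly for the second. Each standardized component thus has fourth moment $9$. The correlation coefficient of the two components is
\[
r=\frac12\sqrt{\frac{pq}{(1+p)(1+q)}}\in\Big[0,\frac14\Big].
\]
The variances of $\imath_Y(W)$ and $\imath_Z(W)$ are at least $kv/4\ge\sigma^2/4$. If $S_Y$ and $S_Z$ denote their standardized versions, we therefore have
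\[
\pi\ge\PP\{S_Z\ge6,\ S_Y\le-4\}.
\]

Let $2\pi_0>0$ be the minimum over $r\in[0,1/4]$ of the probability of this quadrant under the standard bivariate Gaussian distribution with correlation $r$. Consider any sequence of parameters along which $\sigma\to\infty$ and $r$ converges. Since $k\ge\sigma^2$, Lyapunov's central limit theorem gives $\liminf\pi\ge2\pi_0$. By compactness of $[0,1/4]$, there is an absolute constant $\sigma_0\ge2$ such that $\pi\ge\pi_0$ whenever $\sigma\ge\sigma_0$.

Finally, $\log L\le(\sigma^2+1)/2+\log2\le\sigma^2$. Fact~\ref{fact:thr} gives $h\le\log3+\sigma^2e^{-\sigma}\le2$ and $g\ge\sigma(\pi_0-2e^{-\sigma})-2$. After increasing $\sigma_0$ if necessary, the lemma holds with $\beta=\pi_0/2$.
\end{IEEEproof}

\noindent\emph{Remark:} The gain of order $\sqrt k$ comes from the fluctuation of the information density, that is, from channel dispersion~\cite{PPV10}. A \emph{fixed} code of this size would typically also lose order $\sqrt k$ in mutual information to the destination. Here this amount is recovered, because the choice of the codebook itself carries part of the message.

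\subsection{Proof of Lemma~\ref{lem:strong}}\label{sec:pf2}
In this subsection and the next, we rescale the outputs so that they equal the input plus noise of variance $1/P$ and $1/Q$. Fix a code of length $n$, let $\Xv$ be the codeword of a uniform message, and let $A=H(J|\Xv)$. By Fano's inequality, it is enough to bound
\begin{equation}\label{eq:fano}
I(\Xv;\Yv,J)=I(\Xv;\Yv)+H(J|\Yv)-A .
\end{equation}
This is also the starting point of~\cite{WO18,LO20}. Write $\gamma_{x,t}$ for the Gaussian distribution on $\mathbb R^n$ with mean $x$ and covariance $tI$, and $W_2$ for the quadratic Wasserstein distance. Talagrand's inequality~\cite{Talagrand96} states that for every distribution $\nu$,
\begin{equation}\label{eq:tal}
W_2^2(\nu,\gamma_{x,t})\le2t\,D(\nu\|\gamma_{x,t}).
\end{equation}
It was used for converses in~\cite{PW16}, and for this channel in~\cite{BWO23}.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:strong}]
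We use the following form of the log-Harnack inequality (see~\cite{AC23}). For any distributions $\mu,\nu,\omega$ on $\mathbb R^n$ and $t>0$,
\begin{equation}\label{eq:shift}
D(\mu*\gamma_{0,t}\|\omega*\gamma_{0,t})\le D(\nu\|\omega)+\frac{W_2^2(\mu,\nu)}{2t}.
\end{equation}
To verify it, let $\psi$ be bounded. The Donsker--Varadhan formula gives $\int\psi\,d\gamma_{y,t}\le\log\int e^\psi d\gamma_{z,t}+\|y-z\|^2/(2t)$ for all $y,z$. Average over an optimal coupling of $y\sim\mu$ and $z\sim\nu$, and apply the same formula to $\nu$ and $\omega$. This shows that $\int\psi\,d(\mu*\gamma_{0,t})-\log\int e^\psi d(\omega*\gamma_{0,t})$ is at most the right side of (\ref{eq:shift}). Taking the supremum over $\psi$ gives (\ref{eq:shift}).

Given $\Xv=x$ and $J=j$, apply (\ref{eq:shift}) with $t=1/P-1/Q$, $\mu=\gamma_{x,1/Q}$, $\nu$ the distribution of $\Zv$ given $(x,j)$, and $\omega$ the distribution of $\Zv$ given $j$. Then $\mu*\gamma_{0,t}$ is the distribution of $\Yv$ given $(x,j)$, the measure $\omega*\gamma_{0,t}$ does not depend on $x$, and $D(\nu\|\mu)=-\log p(j|x)$. Averaging and using (\ref{eq:tal}), we obtain
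\[
I(\Xv;\Yv|J)\le I(\Xv;\Zv|J)+\frac{P}{Q-P}A .
\]
Adding $I(\Xv;J)$ to both sides gives $I(\Xv;\Yv,J)\le nC(Q)+PA/(Q-P)$. Also, by (\ref{eq:fano}), $I(\Xv;\Yv,J)\le nC(P)+nR_0-A$. Combining the two bounds with weights $1-P/Q$ and $P/Q$ eliminates $A$ and yields $R^*\le C(P)+R_0-(1-P/Q)\eps$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:weak}}\label{sec:pf3}
Denote the relative Fisher information by $F(\mu\|\phi)=\int\|\nabla\log(d\mu/d\phi)\|^2d\mu$. We need the following form of the HWI inequality of Otto and Villani~\cite{OV00}, \cite[Corollary 20.13]{Villani09}.

\begin{fact}\label{fact:hwi}
Let $\phi$ be a nondegenerate Gaussian distribution on $\mathbb R^n$. If $\mu$ and $\nu$ have smooth positive densities and finite second moments, then
\[
D(\mu\|\phi)\le D(\nu\|\phi)+W_2(\mu,\nu)\sqrt{F(\mu\|\phi)} .
\]
\end{fact}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:weak}]
Let $t_0=1/P$, $t_1=1/Q$, and $\tau=t_1-t_0=\delta t_1$. To split the noises, let $B$ and $B'$ be independent Brownian motions in $\mathbb R^n$, independent of $\Xv$, and set
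\[
\Zv_t=\Xv+B_t,\qquad\Yv_t=\Xv+B'_t .
\]
We may take $\Yv=\Yv_{t_0}$ and $J=f(\Zv_{t_1})$. For each $t$, the vectors $\Zv_t$ and $\Yv_t$ have the same density $p_t$, which is a finite Gaussian mixture. Let $\phi_t=\gamma_{0,1+t}$ and $D_0=D(p_{t_0}\|\phi_{t_0})$. By the power constraint,
\begin{equation}\label{eq:out}
I(\Xv;\Yv)+D_0=\EE\,D(\gamma_{\Xv,t_0}\|\phi_{t_0})\le nC(P).
\end{equation}
We will show that
\begin{equation}\label{eq:key}
H(J|\Yv)\le\frac5{\sqrt\delta}\,(A+D_0).
\end{equation}

We first choose the noise level. Both $p_t$ and $\phi_t$ solve the heat equation, so de Bruijn's identity gives $\frac d{dt}D(p_t\|\phi_t)=-\frac12F(p_t\|\phi_t)$. Since relative entropy is nonnegative, there is a $t\in[t_0,t_0+\tau/2]$ with
\begin{equation}\label{eq:F1}
F(p_t\|\phi_t)\le4D_0/\tau .
\end{equation}
Fix this $t$, and let $s=t_1-t\ge\tau/2$. For each $j$ of positive probability, let $\mu_j$ and $\nu_j$ be the distributions of $\Zv_t$ and $\Yv_t$ given $J=j$.

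Next, we bound the Fisher information of $\mu_j$. Its density is proportional to $p_tq_j$, where
\[
q_j(z)=\PP\{J=j|\Zv_t=z\}=\gamma_{z,s}(f^{-1}(j))
\]
is smooth and positive. Differentiating gives $\nabla\log q_j(z)=(m-z)/s$, where $m$ is the mean of $\gamma_{z,s}$ conditioned on $f^{-1}(j)$. This conditional distribution has relative entropy $-\log q_j(z)$ with respect to $\gamma_{z,s}$, so (\ref{eq:tal}) implies $\|m-z\|^2\le-2s\log q_j(z)$. Since $\Xv\to\Zv_t\to J$ is a Markov chain, $H(J|\Zv_t)\le A$. Hence
\[
\EE\|\nabla\log q_J(\Zv_t)\|^2\le\frac2sH(J|\Zv_t)\le\frac{4A}\tau .
\]
Together with (\ref{eq:F1}) and the triangle inequality, this gives
\begin{equation}\label{eq:F2}
\big(\EE\,F(\mu_J\|\phi_t)\big)^{1/2}\le\frac2{\sqrt\tau}\big(\sqrt A+\sqrt{D_0}\big).
\end{equation}

We now bound the distance between $\mu_j$ and $\nu_j$. Given $(\Xv,J)=(x,j)$, the vector $\Yv_t$ has distribution $\gamma_{x,t}$. Coupling it optimally with $\Zv_t$ for each $(x,j)$ and using (\ref{eq:tal}), we get
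\begin{equation}\label{eq:W}
\EE\,W_2^2(\mu_J,\nu_J)\le2t\,I(J;\Zv_t|\Xv)\le2t_1A .
\end{equation}

Both $\mu_J$ and $\nu_J$ average to $p_t$, and therefore
\[
\EE\,D(\mu_J\|\phi_t)-\EE\,D(\nu_J\|\phi_t)=I(J;\Zv_t)-I(J;\Yv_t)=H(J|\Yv_t)-H(J|\Zv_t).
\]
Since $\Yv_t$ is a degraded version of $\Yv$, we have $H(J|\Yv)\le H(J|\Yv_t)$. Fact~\ref{fact:hwi}, the Cauchy--Schwarz inequality, (\ref{eq:F2}), and (\ref{eq:W}) now give
\[
H(J|\Yv)\le A+\frac{2\sqrt2}{\sqrt\delta}\big(A+\sqrt{AD_0}\big).
\]
As $\sqrt{AD_0}\le A/4+D_0$, the last term is at most $4(A+D_0)/\sqrt\delta$. This proves (\ref{eq:key}).

Substituting (\ref{eq:out}) and (\ref{eq:key}) into (\ref{eq:fano}), we conclude that
\[
I(\Xv;\Yv,J)\le nC(P)+H(J|\Yv)-(A+D_0)\le nC(P)+\Big(1-\frac{\sqrt\delta}5\Big)H(J|\Yv).
\]
The lemma follows because $H(J|\Yv)\le nR_0$.
\end{IEEEproof}

\noindent\emph{Remark:} Reverse hypercontractivity gives $H(J|\Yv)\le A/\delta$ for any input distribution~\cite{LO20}. Inequality (\ref{eq:key}) improves the order in $\delta$ by also charging the code for the distance $D_0$ of its output from the Gaussian distribution.

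\section{Gap to the Cut-Set Bound for Discrete Memoryless Channels}\label{sec:dmc}
The quadratic law is not special to Gaussian noise. Consider Cover's original setting~\cite{Cover87}, in which $Y$ and $Z$ are conditionally independent outputs of the same channel $p(\cdot|x)$ with finite alphabets. Let $C_1$ be the capacity of this channel, and let $\Delta(R_0)=C_1+R_0-R^*$.

We call the channel \emph{nondegenerate} if some capacity-achieving input distribution $p^*$ gives positive probability to two letters whose output distributions are different and have intersecting supports. The binary symmetric channel with crossover probability in $(0,1/2)$ and the binary erasure channel with erasure probability in $(0,1)$ are examples. Some such condition is needed, since the relay is useless for a noiseless channel.

\begin{theorem}\label{thm:dmc}
For every nondegenerate channel, $R^*=C_1+R_0-\Theta(R_0^2)$ as $R_0\to0$.
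\end{theorem}

\begin{IEEEproof}
The converse is due to Liu and \"Ozg\"ur~\cite[Section IV-B]{LO20}. With $\alpha=\sum_y\max_xp(y|x)$, they showed that
\[
R_0\le\inf_{t>0}\Big\{(\alpha-1)t+\frac{\Delta}{1-e^{-t}}\Big\}.
\]
The right side is at most $\Delta+2\sqrt{(\alpha-1)\Delta}$, so $\Delta=\Omega(R_0^2)$.

For achievability, let $a$ and $b$ be the two letters in the definition, and let $\lambda=2\min\{p^*(a),p^*(b)\}$. Define a single-letter pair $(T,X)$ as follows. With probability $\lambda$, set $T=*$ and draw $X$ uniformly from $\{a,b\}$. Otherwise, draw $X$ from the distribution that makes its overall law $p^*$, and set $T=X$. We use the construction of Subsection~\ref{sec:pf1} with $k$ independent copies of this pair, $\sigma=\sqrt k$, and $L=\lceil e^{kI(X;Y|T)}\rceil$.

The pair $(\imath_Y(W),\imath_Z(W))$ is a sum of $k$ bounded i.i.d. vectors, whose two components have mean $I(X;Y|T)$ and are conditionally i.i.d. given $(T,X)$. Their covariance matrix is thus nonsingular unless the conditional variance vanishes. In that case, $p(y|b)/p(y|a)$ would be constant on the support of $p(\cdot|a)$, and its reciprocal would be constant on the support of $p(\cdot|b)$. Since the supports intersect, they would coincide, and so would the two distributions. This is excluded.

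By the central limit theorem, $\pi$ tends to a positive limit as $k\to\infty$. Fact~\ref{fact:thr} then gives $h\le2$ and $g\ge\beta'\sqrt k$ for all large $k$, where $\beta'>0$ depends on the channel. Since $\Xv$ is i.i.d. $p^*$, Fact~\ref{fact:ceg}, which holds for these channels without the power constraint, shows that $C_1+g/k$ is achievable at link rate $(g+h)/k$. Take $k=\lfloor(\beta'/R_0)^2\rfloor$, so that this link rate is at least $R_0$. As in (\ref{eq:convex}), we obtain $\Delta(R_0)\le R_0h/g=O(R_0^2)$.
\end{IEEEproof}

\section{Comparison with Finite-Letter Lower Bounds}\label{sec:finite}
The schemes above use letters whose length grows as $R_0$ decreases. This section shows that no fixed length is sufficient. We consider either a nondegenerate channel as in Section~\ref{sec:dmc}, or the Gaussian channel with $P=Q$ and $C_1=C(P)$.

For blocks of length $k$, define
\begin{equation}\label{eq:Rk}
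R_k=\frac1k\sup\min\big\{I(U;\Zv)+I(\Xv;\Yv,J|U),\ I(\Xv;\Yv)+kR_0-I(\Zv;J|U,\Xv)\big\}.
\end{equation}
The supremum is over all $p(u,x)p(j|u,z)$ on arbitrary alphabets, with $\EE\|\Xv\|^2\le k$ in the Gaussian case. The $k$-letter extension of~\cite[Theorem 7]{CEG79} is at most $R_k$. Indeed, we arrive at (\ref{eq:Rk}) by dropping the constraint in that theorem, including in $U$ its second auxiliary variable, the relay's input, and any time-sharing variable, and bounding the information carried by the link by $kR_0$. In particular, $R_k$ is at least the rate of partial decode-forward, compress-forward, and time sharing between them.

\begin{theorem}\label{thm:finite}
For every $k$, there is a constant $c_k>0$, depending also on the channel, such that for all sufficiently small $R_0>0$,
\[
R_k\le C_1+R_0-\frac{c_kR_0}{\log(1/R_0)}<R^* .
\]
\end{theorem}

The reason is that in a fixed dimension, the useful part of the relay's description can exceed the part spent on noise by only a logarithmic factor.

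\begin{lemma}\label{lem:finite}
There is a constant $K\ge1$, depending only on $k$ and the channel, such that for every distribution in (\ref{eq:Rk}) and every $s\ge0$,
\[
I(\Xv;J|U,\Yv)\le K(1+s)\,I(\Zv;J|U,\Xv)+Ke^{-s/4}.
\]
\end{lemma}

\begin{IEEEproof}
It is enough to prove the inequality for each value of $U$, so we omit $U$. Let $a=I(\Zv;J|\Xv)$. Denote by $\theta_z$, $\mu_x$, and $\nu_y$ the distributions of $J$ given $\Zv=z$, $\Xv=x$, and $\Yv=y$, respectively. Let $d^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$, which is at most $D(\mu\|\nu)$.

Since $(\Xv,\Yv)$ and $(\Xv,\Zv)$ have the same distribution, $\EE\,d^2(\theta_\Yv,\mu_\Xv)\le a$. Since $\nu_\Yv=\EE[\mu_\Xv|\Yv]$ and $d^2$ is convex, also $\EE\,d^2(\theta_\Yv,\nu_\Yv)\le a$. The triangle inequality gives
\[
\EE\,d^2(\mu_\Xv,\nu_\Yv)\le4a .
\]

Let $\rho=(d\mu_\Xv/d\nu_\Yv)(J)$. By data processing for the $f$-divergence with $f(r)=r^{3/2}$, and because $p(z|x)\le1$ in both models,
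\[
\EE\sqrt\rho\le\EE\sqrt{\frac{p(\Zv|\Xv)}{p(\Zv|\Yv)}}\le\EE\int\sqrt{p(z|\Yv)}\,dz .
\]
In the discrete case the integral is a sum, and it is at most the number of output blocks. In the Gaussian case, the Cauchy--Schwarz inequality bounds the right side by
\[
\Big(\EE(1+\|\Zv-\Yv\|)^{k+1}\int_{\mathbb R^k}(1+\|z\|)^{-k-1}dz\Big)^{1/2}.
\]
This is finite and does not depend on the input, because $\Zv-\Yv$ is the difference of the two noises. Thus $\EE\sqrt\rho\le K_1$ in both cases, where $K_1$ depends only on $k$ and the channel.

Let $\varphi(r)=r\log r-r+1$. Considering $r$ near $0$, $1$, and $\infty$ shows that $\varphi(r)\le K_2(1+\log^+r)(\sqrt r-1)^2$ for an absolute constant $K_2$. We use this for $r\le e^s$. For $r>e^s$, we use $\varphi(r)\le r\log r\le4e^{-s/4}r^{3/2}$. Hence
\[
I(\Xv;J|\Yv)=\EE\int\varphi\Big(\frac{d\mu_\Xv}{d\nu_\Yv}\Big)d\nu_\Yv\le4K_2(1+s)a+4K_1e^{-s/4},
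\]
which proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:finite}]
Let $g=I(\Xv;J|U,\Yv)$ and $a=I(\Zv;J|U,\Xv)$. Since $I(U;\Zv)=I(U;\Yv)$, the minimum in (\ref{eq:Rk}) is at most $kC_1+\min\{g,kR_0-a\}$. For small $R_0$, choose $s\ge0$ with $Ke^{-s/4}=kR_0/4$, so that $1+s=O(\log(1/R_0))$. By Lemma~\ref{lem:finite}, either $g\le kR_0/2$ or $a\ge kR_0/(4K(1+s))$. In both cases,
\[
\min\{g,kR_0-a\}\le kR_0-\frac{kR_0}{4K(1+s)} .
\]
This gives the first inequality. The second follows from Theorems~\ref{thm:gauss} and~\ref{thm:dmc}, since $R_0^2=o(R_0/\log(1/R_0))$.
\end{IEEEproof}

\section{Conclusion}
We determined the order of the loss in a Gaussian primitive relay channel once the link rate exceeds what decode-forward can use. The loss is quadratic in the excess rate when the two receivers are equally strong. A difference between their SNRs adds a linear term, which is much larger when it is the relay that is weaker. For comparable SNRs and a small excess rate, an order-optimal relay does not quantize. It tries to decode short blocks at the edge of decodability and forwards a bin index of the results.

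We have not determined the capacity itself. The constant in our achievability bound is large, and the blocks have length of order $v/\eps^2$ in the symmetric case. Finding the exact coefficients of $\eps^2$, $\delta\eps$, and $\sqrt\delta\,\eps$ remains open.

Another direction is to study networks with several relays of similar strength, such as the diamond network. Each relay would decode a different random subset of the short blocks, but the destination would have no observation of its own for the blocks that every relay misses. We do not know the order of the gap in that setting.

\begin{thebibliography}{99}
\bibitem{Cover87} T. M. Cover, ``The capacity of the relay channel,'' in \emph{Open Problems in Communication and Computation}, Springer, 1987.
\bibitem{Kim07} Y.-H. Kim, ``Coding techniques for primitive relay channels,'' in \emph{Proc. Allerton Conference}, 2007.
\bibitem{CEG79} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
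\bibitem{MHU19} M. Mondelli, S. H. Hassani, and R. Urbanke, ``A new coding paradigm for the primitive relay channel,'' arXiv:1801.03153.
\bibitem{Zhang88} Z. Zhang, ``Partial converse for a relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, 1988.
\bibitem{WOX17} X. Wu, A. \"Ozg\"ur, and L.-L. Xie, ``Improving on the cut-set bound via geometric analysis of typical sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{WO18} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{WBO19} X. Wu, L. P. Barnes, and A. \"Ozg\"ur, ``\,`The capacity of the relay channel': Solution to Cover's problem in the Gaussian case,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{LO20} J. Liu and A. \"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020; arXiv:1811.11303.
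\bibitem{EGN22} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022; arXiv:2101.11139.
\bibitem{Ponniah26} J. Ponniah, ``The capacity of the relay channel,'' arXiv:2609.15709.
\bibitem{Shiu26} C. H. M. Shiu, ``Counterexample to a proposed capacity characterization of the relay channel,'' arXiv:2609.18727.
\bibitem{BET11} F. Baccelli, A. El Gamal, and D. Tse, ``Interference networks with point-to-point codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Shannon57} C. E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Information and Control}, vol. 1, 1957.
\bibitem{PPV10} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Talagrand96} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, 1996.
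\bibitem{PW16} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{BWO23} Y. Bai, X. Wu, and A. \"Ozg\"ur, ``Information constrained optimal transport: From Talagrand, to Marton, to Cover,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023.
\bibitem{AC23} J. M. Altschuler and S. Chewi, ``Shifted composition I: Harnack and reverse transport inequalities,'' arXiv preprint, 2023.
\bibitem{OV00} F. Otto and C. Villani, ``Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality,'' \emph{J. Funct. Anal.}, vol. 173, 2000.
\bibitem{Villani09} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}

\end{document}
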